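# The heat equation has no optimal actuator or sensor domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of choosing a set of prescribed measure that minimizes the cost of null controls for the Dirichlet heat equation or, dually, maximizes the observability constant. We prove that it has no solution among measurable sets, for any bounded domain, dimension, time horizon or volume fraction. The same holds for a fixed initial datum and for random data. There is no gap between the problem and its relaxation. Optimal densities vanish on no ball, and take intermediate values in every ball where they are not identically one. This persists in the large-time limit.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set, $T>0$ and $0<L<1$. Let $e^{t\Delta}$ be the Dirichlet heat semigroup, and let $(\lambda_j,\phi_j)$ be the orthonormal eigenpairs of $-\Delta$. For a bounded function $a\ge0$ and $v=e^{t\Delta}v_0$, put
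$$\|v\|_a^2=\int_0^T\!\!\int_\Omega a|v|^2,\qquad C_T(a)=\inf_{v_0\neq0}\frac{\|v\|_a^2}{\|v(T)\|^2}.$$
Let $c(a,y)\in[0,\infty]$ be the least value of $\|g\|^2_{L^2}$ among controls that steer $z_t-\Delta z=\sqrt a\,g$ from $z(0)=y$ to $z(T)=0$. By the usual (HUM) duality,
$$c(a,y)=\sup_v\big\{2\langle v(T),y\rangle-\|v\|_a^2\big\}=\sup_v\frac{\langle v(T),y\rangle^2}{\|v\|_a^2}.\tag{1.1}$$

Fix a family $\mathcal Y$ of $L^2(\Omega)$-valued random variables with $0<\sup_{\mathcal Y}\mathbb E\|Y\|^2<\infty$, and set
$$J(a)=\sup_{Y\in\mathcal Y}\mathbb E\,c(a,Y).$$
The actuator design problem is to minimize $J(1_\omega)$ over measurable sets with $|\omega|=L|\Omega|$. Its relaxation is to minimize $J$ over
$$\mathcal A=\Big\{a:\ 0\le a\le1,\ \int_\Omega a=L|\Omega|\Big\}.$$
The main examples are:

* all deterministic unit vectors, giving the worst-case cost $J=1/C_T$;
* unit vectors with randomized Fourier coefficients, giving $J=\sup_j c(\cdot,\phi_j)$;
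* a single nonzero datum, deterministic or random.

### Previous results

Privat, Trélat and Zuazua proved that a unique optimal set exists for two substitutes of this problem: the randomized observability constant [10], and the randomized cost of moment-method controls [11]. Both criteria are diagonal in the eigenbasis. The first two examples above are posed as open problems in [11, §3.4].

For a fixed datum in dimension one, Münch and Periago [9] studied the relaxation and gave numerical evidence of non-existence. Guo, Xu and Yang [5] described relaxed optima as saddle points. Trélat and Zuazua [12] recently studied worst-case design for finite-dimensional systems.

The closest work on $C_T$ itself is by Mazari-Fouquer, Privat and Trélat [7]. They note that it is not known whether an optimal set exists, nor whether the relaxed problem has the same value. We answer both questions.

### Results

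**Theorem 1.** *For all $\Omega,T,L,\mathcal Y$ as above:*

1. *$\inf_{|\omega|=L|\Omega|}J(1_\omega)=\min_{\mathcal A}J$.*
2. *If $a$ minimizes $J$ over $\mathcal A$ and $B\subset\Omega$ is a ball, then either $a=1$ a.e. in $B$, or $|B\cap\{0<a<1\}|>0$.*

*Consequently no measurable set of measure $L|\Omega|$ minimizes $J$. In particular, none maximizes $C_T$.*

Weak-* limits of minimizing sequences of sets are relaxed minimizers. Hence every such sequence becomes dense in $\Omega$, and its perimeters tend to infinity.

For large times, define
$$\kappa(a)=\inf\Big\{\int_0^\infty\!\!\int_\Omega a|e^{t\Delta}v_0|^2:\ \langle v_0,\phi_1\rangle=1\Big\}.$$

**Theorem 2.** *We have*
$$\lim_{T\to\infty}e^{-2\lambda_1T}\max_{\mathcal A}C_T=\max_{\mathcal A}\kappa<\frac1{2\lambda_1}\max_{a\in\mathcal A}\int_\Omega a\phi_1^2 .\tag{1.2}$$
*Every weak-\* limit point, as $T\to\infty$, of maximizers of $C_T$ maximizes $\kappa$. Every maximizer of $\kappa$ satisfies the alternative in Theorem 1(2).*

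These theorems disagree with two statements in the literature.

* Theorem 1 of [7] (arXiv version) asserts that the two ends of (1.2) are equal, and that maximizers converge to a superlevel set of $\phi_1$. The elementary proof of (1.2) in §2.3 is independent of Sections 3–7.
* The abstract of the preprint [5] announces that a classical optimum can be recovered from a relaxed one. Theorem 1 excludes this for time-independent sets and the cost (1.1).

We also obtain the following, which Micu and Zuazua [8] proved for boundary control in dimension one and single-mode data.

**Corollary 3.** *If $\omega$ is disjoint from some ball in $\Omega$ and $y\ne0$, then the HUM adjoint datum of $y$ lies in no Sobolev space of negative order of the Dirichlet Laplacian.*

We do not prove that the optimal density is unique, or that it is positive almost everywhere.

### Method

Optimality forces the adjoint state $u$ to be square integrable on all of $(0,T)\times\Omega$. A quasi-analyticity argument then shows that an optimal set must be dense (§3).

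Excluding dense sets is the main difficulty, because the switching function $\int_0^T|u|^2dt$ is known only to be integrable. We blow up at places where the set has very small density. A stability theorem (§5) shows that $u$ must oscillate in every such blow-up (§6). An energy estimate (§4) shows that it cannot oscillate at that many scales (§7). The general techniques are classical: minimax duality as in [5, 10], Nirenberg's translation method, and De Giorgi's improvement of flatness.

## 2. Relaxation and optimality conditions

By (1.1) and Fatou's lemma, $J$ is convex and weak-* lower semicontinuous on $\mathcal A$. So it has a minimum $J_*$, and $0<J(1)\le J_*\le J(L)<\infty$.

We use the minimax theorem in the following form [2]. For a convex-concave function on a product of convex sets, infimum and supremum commute if one of the sets is compact and the function is continuous in that variable.

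### 2.1. Proof of Theorem 1(1)

Let $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\}$. The equation is null controllable from $\Omega_\delta$ in any time $\tau$, whatever the regularity of $\partial\Omega$. Indeed, extend $y$ by zero to a large ball. By [3, 6] there is a trajectory $z_1$ in that ball, controlled outside $\overline\Omega$, with $z_1(\tau)=0$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\Omega\setminus\Omega_\delta$. Then $\chi z_1+(1-\chi)(1-t/\tau)e^{t\Delta}y$ is the required trajectory. By duality,
$$\|v(\tau)\|\le C_\tau\|v\|_{1_{\Omega_\delta}}\qquad(0<\tau\le T).\tag{2.1}$$

Given $a\in\mathcal A$ and $\varepsilon>0$, choose $\delta$ and $a'\in\mathcal A$ with $a'\ge(1-\varepsilon)a$ and $a'=1$ on $\Omega_\delta$. Choose $a_k=1_{\omega_k}\in\mathcal A$ with $\omega_k\supset\Omega_\delta$ and $a_k\rightharpoonup a'$ weak-*. By (2.1) and compactness of the semigroup, for fixed $\tau$,
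$$\Big|\int_\tau^T\!\!\int(a_k-a')v^2\Big|\le o(1)\|v\|_{a_k}^2\quad\text{uniformly in }v .$$
Thus $v_\tau=v(\cdot+\tau)$ satisfies
$$\|v_\tau\|_{a'}\le(1+C\tau+o(1))\|v\|_{a_k},\qquad\|v_\tau(T)-v(T)\|\le C\tau\|v\|_{a_k},$$
with $C$ independent of $\tau$ and $k$. By (1.1), uniformly in $y$,
$$c(a_k,y)^{1/2}\le(1+C\tau+o(1))\,c(a',y)^{1/2}+C\tau\|y\|.$$
Hence $\limsup J(a_k)\le J(a')\le J(a)/(1-\varepsilon)$. ∎

### 2.2. The optimality system

We first reduce to a single vector-valued datum. If $\operatorname{ess\,inf}a>0$, the quadratic form $c(a,\cdot)$ is bounded by $C\|e^{T\Delta/2}\cdot\|^2$, so it is given by a compact operator $R_a$. Then $J(a)=\max_{S\in\mathcal K}\operatorname{tr}(R_aS)$. Here $\mathcal K$ is the weak-* closed convex hull, in the trace class, of the operators $\mathbb E[Y\otimes Y]$. It is weak-* compact.

The minimax theorem gives $S=\sum_iy_i\otimes y_i\in\mathcal K$ such that $j(a)=\sum_ic(a,y_i)$ satisfies $J_*\le j(a)\le J(a)$ for all such $a\in\mathcal A$. These inequalities extend to all of $\mathcal A$, since
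$$(1-\varepsilon)\,c\big((1-\varepsilon)a+\varepsilon L,y\big)\uparrow c(a,y)\quad\text{as }\varepsilon\downarrow0 .$$
So every minimizer of $J$ minimizes $j$, and $\mathbf y=(y_i)$ is a nonzero element of $L^2(\Omega;H)$, where $H=\ell^2$.

Let $\mathcal X$ be the Hilbert space of $H$-valued Dirichlet heat solutions on $t>0$ that belong to $L^2((0,T)\times\Omega;H)$. Then
$$j(a)=\sup_{v\in\mathcal X}\mathcal G(a,v),\qquad \mathcal G(a,v)=2\langle v(T),\mathbf y\rangle-\|v\|_a^2 .$$
The function $v\mapsto\min_{\mathcal A}\mathcal G(\cdot,v)$ is concave and continuous. It is at most $\mathcal G(L,v)\le C\|v\|_{\mathcal X}-L\|v\|_{\mathcal X}^2$. So it has a maximizer $u\in\mathcal X$. By the minimax theorem, $(a,u)$ is a saddle point for every minimizer $a$ of $J$.

Stationarity in $v$ gives $\int_0^Te^{s\Delta}(au(s))\,ds=e^{T\Delta}\mathbf y$. Hence $au\not\equiv0$ and, for some $y'\in L^2(\Omega;H)$,
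$$\int_0^\infty e^{s\Delta}(au(s))\,ds=e^{T\Delta}y'.\tag{2.2}$$
It follows that
$$p(t)=e^{(T-t)\Delta}y'-\int_0^\infty e^{s\Delta}(au(t+s))\,ds\tag{2.3}$$
satisfies $p_t+\Delta p=au$ and $p(0)=0$.

Also, $a$ maximizes $a'\mapsto\|u\|_{a'}^2$ over $\mathcal A$. So there is a constant $\mu$ such that $\psi(t,x)=\mu-\int_t^T|u(s,x)|^2ds$ satisfies, almost everywhere,
$$\psi(0,\cdot)\le0\ \text{ on }\{a>0\},\qquad\psi(0,\cdot)\ge0\ \text{ on }\{a<1\}.\tag{2.4}$$

### 2.3. The large-time problem

Since $\|v(T)\|\ge e^{-\lambda_1T}|\langle v_0,\phi_1\rangle|$, we have $C_T(a)\le e^{2\lambda_1T}\kappa(a)$.

Suppose $a\ge\varepsilon>0$, and put $I(v)=\int_0^\infty\!\int av^2$. Then $I(v)\ge\varepsilon\sum_j\langle v_0,\phi_j\rangle^2/(2\lambda_j)$. As $\lambda_1$ is simple, we get, uniformly in $v$ as $T\to\infty$,
$$\|v\|_a^2=(1+o(1))I(v),\qquad e^{2\lambda_1T}\|v(T)\|^2=\langle v_0,\phi_1\rangle^2+o(1)I(v).$$
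So $e^{-2\lambda_1T}C_T(a)\to\kappa(a)$. Applying this to $(1-\varepsilon)a+\varepsilon L$ proves the equality in (1.2). Limit points of maximizers maximize $\kappa$, because $\kappa$ is weak-* upper semicontinuous.

Taking $v_0=\phi_1$ gives $\kappa(a)\le\int a\phi_1^2/(2\lambda_1)$. If equality holds, varying $v_0$ in the direction $\phi_j$ gives $\int a\phi_1\phi_j=0$ for all $j\ge2$, so $a\equiv L$. This constant does not maximize $\int a\phi_1^2$. The strict inequality in (1.2) follows.

Finally, let $a$ maximize $\kappa$. The saddle point argument of §2.2, applied on the affine space $\langle v_0,\phi_1\rangle=1$, gives a heat solution $u\in L^2((0,\infty)\times\Omega)$ with
$$\int_0^\infty e^{s\Delta}(au(s))\,ds=\kappa(a)\phi_1\neq0 .$$
So (2.2) holds, say with $T=1$, and (2.4) holds with $\psi=\mu-\int_t^\infty|u|^2ds$.

It remains to deduce the alternative of Theorem 1(2) from (2.2)–(2.4).

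## 3. Optimal densities vanish on no ball

We use a form of Watson's uniqueness lemma.

**Lemma 4.** *Let $f$ be holomorphic in $\{\operatorname{Re}t>0,\ |t|<\rho\}$. If $|f^{(m)}|\le C^{m+1}m!^2$ and $f^{(m)}(0+)=0$ for all $m\ge0$, then $f=0$.*

*Proof.* Taylor's formula gives $|f(t)|\le C^{m+1}m!\,|t|^m$ for all $m$. So $|f(1/z)|\le Ce^{-c|z|}$ for $\operatorname{Re}z\ge2/\rho$. But a nonzero bounded holomorphic function in a half-plane has a convergent logarithmic integral on the boundary. ∎

**Proposition 5.** *Let $0\le a\le1$ vanish on a ball $B\subset\Omega$. Let $u$ be a Dirichlet heat solution on $t>0$ with $\sqrt a\,u\in L^2((0,\infty)\times\Omega)$ and $\|u(s)\|\le Cs^{-N}$ for some $N$. If (2.2) holds, then $au=0$.*

*Proof.* We may work componentwise. Extended by zero to $t<0$, the function $p$ of (2.3) solves $p_t+\Delta p=0$ in $(-\infty,T)\times B$. So it is smooth there and vanishes to infinite order at $t=0$.

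For $g\in C_c^\infty(B)$, put
$$F(t)=\int_0^\infty\langle u(t+s),ae^{s\Delta}g\rangle\,ds,\qquad\operatorname{Re}t>0 .$$
The Davies–Gaffney estimate in complex time [1] gives
$$\|ae^{s\Delta}g\|\le\exp\Big(-d^2\operatorname{Re}\frac1{4s}\Big)\|g\|,\qquad d=\operatorname{dist}(\operatorname{supp}g,\partial B).$$
By Cauchy's inequalities, $\|a\,\partial_s^me^{s\Delta}g\|\le C^{m+1}m!\,s^{-m}e^{-c/s}$ for $s>0$. Also $\|u(t+s)\|\le\|u(s)\|$, which decays exponentially as $s\to\infty$. Integrating by parts in $s$, we get $|F^{(m)}(t)|\le C^{m+1}m!^2$.

Lemma 4, applied to $\langle p(t),g\rangle$, shows that $F(t)=\langle e^{(T-t)\Delta}y',g\rangle$ for $0<\operatorname{Re}t<T$. The left side is bounded and holomorphic for $\operatorname{Re}t>0$, and the right side is so for $\operatorname{Re}t<T$. Together they form a bounded entire function tending to $0$ as $t\to+\infty$. So both vanish.

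Thus $e^{T\Delta}y'=0$ in $B$, and hence in $\Omega$ by analyticity. Pairing (2.2) with $u(\varepsilon)$ gives $\int_0^\infty\!\int a\,u(s)u(s+\varepsilon)=0$. Let $\varepsilon\to0$. ∎

Corollary 3 follows. A null control $-1_\omega u(T-t)$ for $y$ yields (2.2). If $u(0)$ had finite Sobolev order, the control would vanish, and so would $y$.

## 4. The local system

Write $Q_r(x)=(0,r^2)\times B_r(x)$ and $Q_r=Q_r(0)$. A *solution with cap $\Lambda$* in such a cylinder is a quadruple $(a,u,p,\psi)$, with $a=a(x)\in[0,\Lambda]$, such that
$$\begin{gathered}u_t=\Delta u,\qquad p_t+\Delta p=au,\qquad p(0)=0,\qquad\psi_t=|u|^2,\\ \psi_0\le0\text{ on }\{a>0\},\qquad\psi_0\ge0\text{ on }\{a<\Lambda\}.\end{gathered}\tag{4.1}$$
Here $u$ and $p$ are $H$-valued, and $u,p,p_t,\nabla p,\nabla^2p\in L^2$. The function $\psi$ is real and smooth for $t>0$, and $\psi_0=\psi(0+,\cdot)\in L^1$. Solutions are always assumed to extend to a slightly larger cylinder. We set
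$$D=(\partial_t-\Delta)\psi,\qquad\text{so that}\qquad D_t=-2|\nabla u|^2 .$$

**Theorem 6.** *Let $(1_\omega,u,p,\psi)$ be a solution with cap $1$ in $Q_R$, with $D\ge c_0>0$. If $\omega$ meets every ball in $B_R$ in positive measure, then $|B_R\setminus\omega|=0$.*

*End of the proofs of Theorems 1 and 2.* By $L^2$ parabolic regularity, the functions of §2.2 and §2.3 form a solution with cap $1$ in small interior cylinders. Since $\Delta|u|^2=2|\nabla u|^2+\partial_t|u|^2$, in both cases
$$D(t,x)\ge2\int_t^T|\nabla u(s,x)|^2ds .$$

Suppose $a=1_\omega$ in a ball $B$, and $|B\setminus\omega|>0$. By Proposition 5, $\omega$ meets every ball in $B$ in positive measure. The function $u(T/2)$ is analytic, nonzero and in $H_0^1$, so its gradient is nonzero almost everywhere. Choose a density point $x_0\in B$ of $B\setminus\omega$ where this gradient is nonzero. Then Theorem 6 gives a contradiction in a small cylinder $Q_R(x_0)$. ∎

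The rest of the paper proves Theorem 6. **All estimates will be independent of the cap.**

### 4.1. Conventions

For $r,\theta,U>0$, the quadruple
$$\Big(\frac a\theta,\ \frac uU,\ \frac p{r^2\theta U},\ \frac\psi{r^2U^2}\Big)\quad\text{evaluated at }(r^2t,x_0+rx)\tag{4.2}$$
is a solution with cap $\Lambda/\theta$, and $D$ becomes $D/U^2$. For $0<\theta<\Lambda$ and $e\in H$, we call $(\theta,e,\theta te,t|e|^2)$ a *flat solution*.

Let $K_t$ be the heat kernel of $\mathbb R^n$, and put $\Gamma f(t)=-\int_t^\infty K_{s-t}*f(s)\,ds$. Then $(\partial_t+\Delta)\Gamma f=f$. Solutions of $(\partial_t+\Delta)h=0$ are called *backward caloric*. Their interior estimates use only later times, so they hold uniformly down to $t=0$.

The system is invariant under orthogonal maps of $H$, and this replaces local compactness of $H$. Suppose the vectors $\xi_{k,i}$ are bounded in $k$ for each $i$. By Gram–Schmidt, choose orthogonal maps $O_k$ sending $\xi_{k,i}$ into the span of the first $i$ basis vectors, for $i\le k$. Along a subsequence, every $O_k\xi_{k,i}$ converges. Applying this to averages over dyadic cubes, we may use the Arzelà–Ascoli and Kolmogorov–Riesz theorems for $H$-valued functions. We omit $O_k$ from the notation.

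### 4.2. Two consequences of the sign conditions

If $0\le\tilde a\le\Lambda$, then $(\tilde a-a)\psi_0\ge0$. So for any measurable set $E$,
$$\int_0^h\!\!\int_E\tilde a|u|^2\le\int_0^h\!\!\int_Ea|u|^2+\int_E(\tilde a-a)\psi(h).\tag{4.3}$$

Next take two solutions with the same cap. Let $\zeta\ge0$ be smooth, vanish near the top and sides of their common domain, and be independent of $t$ for small $t$. Put
$$\mathcal Lv=(\Delta\zeta-\zeta_t)v+2\nabla\zeta\cdot\nabla v,$$
and let $\mathcal L^*$ be its formal adjoint. Then
$$\begin{aligned}&\iint\zeta(a+a')|u-u'|^2+\int\zeta(0)\,|a-a'|\,|\psi_0-\psi_0'|\\&\qquad=\iint\zeta_t(a-a')(\psi-\psi')+2\iint\mathcal L^*(p-p')\cdot(u-u').\end{aligned}\tag{4.4}$$
To see this, multiply the identity
$$2(au-a'u')\cdot(u-u')=(a+a')|u-u'|^2+(a-a')\,\partial_t(\psi-\psi')$$
by $\zeta$ and integrate by parts. Use $(\partial_t+\Delta)(p-p')=au-a'u'$ and $(a-a')(\psi_0-\psi_0')\le0$. The boundary term involving $p-p'$ vanishes, because $\|(p-p')(t)\|_2=O(\sqrt t)$ and $\liminf_{t\to0}\sqrt t\,\|(u-u')(t)\|_2=0$.

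### 4.3. An energy estimate

**Lemma 7.** *Let a solution in $Q_2$ satisfy*
$$\int_{B_2}a+\iint_{Q_2}\big((1+a)|u|^2+|p|\big)+\sup_{1\le t\le4}\|\psi(t)\|_{C^2(B_2)}\le A .$$
*Then for $0<h<1/4$ and every $\varepsilon>0$,*
$$\int_0^h\!\!\int_{B_{1/2}}a|u|^2\le\varpi(h),\qquad\int_h^{1/4}\!\!\int_{B_{1/2}}a|\nabla u|^2\le C_\varepsilon h^{-\varepsilon},\tag{4.5}$$
*where $\varpi(h)\to0$ as $h\to0$. The function $\varpi$ depends only on $n,A$, and $C_\varepsilon$ only on $n,A,\varepsilon$.*

*Proof.* Let $\delta_zf=f(\cdot+z)-f$ denote a spatial difference, and put
$$E_R(z)=\int_0^{R^2}\!\!\int_{B_R\cap(B_R-z)}a\,|\delta_zu|^2 .$$
Taking $\tilde a=a(\cdot-z)$ in (4.3) gives $E_2(z)\le C$.

Suppose that $E_R(z)\le C|z|^{2\beta}$ for all $z$, where $0\le\beta<1$ and $1<R\le2$. We claim that $E_{R'}(z)\le C|z|^{1+\beta}$ for $1<R'<R$. It suffices to consider small $z$.

Apply (4.4) to the solution and its translate. Take $\zeta=1$ on $Q_{R'}$, supported in $[0,R^2)\times B_R$, and independent of $t$ for $t\le1$. This gives
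$$E_{R'}(z)\le\iint a\,\delta_{-z}(\zeta_t\delta_z\psi)+2\iint u\cdot\delta_{-z}\mathcal L^*\delta_zp .$$
The first term is $O(|z|^2)$. Put $f=au1_{Q_R}$. The function $p-\Gamma f$ is backward caloric and bounded in $L^1(Q_R)$, so it also contributes $O(|z|^2)$.

The contribution of $\Gamma f$ is the integral over $s>t$ of $-2k\,f(s,y)\cdot u(t,x)$, where
$$k=\big[\delta_{-z}\mathcal L^*\delta_zK_{s-t}(\cdot-y)\big](x).$$
This kernel is supported in $x\in B_R$, and $\int k\,dx=0$. So we may replace $u(t,x)$ by $u(t,x)-u(t,y)$. Moreover $|k|\le Ck^\sharp(s-t,x-y)$, where
$$k^\sharp(\tau,\cdot)=\sum_{|\gamma|\le1}\big(|\delta_{-z}\delta_z\partial^\gamma K_\tau|+|z|\,|\delta_{-z}\partial^\gamma K_\tau|\big).$$
Apply Cauchy–Schwarz with weight $a(y)$, for fixed $\tau=s-t$ and $\xi=x-y$. The contribution is then at most
$$C\int_0^4\!\!\int k^\sharp(\tau,\xi)E_R(\xi)^{1/2}d\xi\,d\tau\le C\int_0^4\tau^{-1/2}(\sqrt\tau+|z|)^\beta\min\Big(1,\frac{|z|^2}\tau\Big)d\tau\le C|z|^{1+\beta}.$$
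This proves the claim. Iterating $\beta\mapsto(1+\beta)/2$ gives
$$E_1(z)\le C_\beta|z|^{2\beta}\quad\text{for every }\beta<1 .\tag{4.6}$$

Let $\rho_\sigma$ be a spatial mollifier at scale $\sigma<1/2$. Since $\partial_t(\rho_\sigma*u)=(\Delta\rho_\sigma)*u$, we have $|\rho_\sigma*u|\le C_\sigma$ on $(0,1)\times B_{1/2}$. By (4.6), the first integral in (4.5) is at most $C\sigma+C_\sigma h$. This proves the first estimate.

For the second, represent the caloric function $\nabla u$ by a smooth local reproducing kernel and integrate by parts in space. This gives
$$|\nabla u(t,x)|^2\le Ct^{-2-n/2}\int_{t/2}^t\int_{|z|<\sqrt t}|\delta_zu(s,x)|^2dz\,ds .$$
By (4.6), each interval $\tau/2<t<\tau$ contributes at most $C\tau^{\beta-1}$. Sum over dyadic $\tau$. ∎

## 5. Stability of flat solutions

Given a solution in $Q_1$ and a flat solution with parameters $(\theta,e)$, write
$$b=a-\theta,\qquad w=u-e,\qquad q=p-\theta te,\qquad\eta=\psi-t|e|^2 .$$
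Then
$$(\partial_t+\Delta)q=be+aw,\qquad\eta_t=2e\cdot w+|w|^2 .\tag{5.1}$$
For functions on $\mathbb R^{1+n}$, define the translation-invariant norm
$$\|v\|_*^2=\sup_z\iint(1+a1_{B_1})(x+z)\,|v(t,x)|^2dx\,dt .$$
Let $\|\cdot\|_\circ$ be the analogous norm for functions of $x$ alone. Set
$$M=\|w1_{Q_1}\|_*,\qquad W=\|w\|_{L^1(Q_1)}+\|q\|_{L^1(Q_1)}+\|\eta(1)\|_{C^4(B_1)} .$$
Let $M(r),W(r)$ be these quantities after the rescaling (4.2) about the origin, with both amplitude factors equal to $1$. Let $\bar a(r)$ be the mean of $a$ over $B_r$. In this section, constants depend only on $n$.

**Lemma 8.** *If $\Lambda\ge4$, $\theta,|e|\in[\frac12,2]$, $\bar a(1)\le3$ and $W\le1$, then*
$$M(\tfrac12)^2+\int_{B_{1/2}}|\psi_0|\le\tfrac1{16}M^2+CW^2 .$$

*Proof.* Put $g=aw1_{Q_1}$. By Cauchy–Schwarz,
$$\iint|g||v|\le M\|v\|_*,\qquad\|g\|_{L^1(t<h)}\le C\sqrt h\,M .\tag{5.2}$$
Since $be$ is independent of $t$, the function $\partial_t(q-\Gamma g)$ is backward caloric. As $q(0)=0$, it follows that
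$$q(t)=\Gamma g(t)-\Gamma g(0)+q^\flat(t),\qquad q^\flat(0)=0 .\tag{5.3}$$
Here $q^\flat$ and its derivatives are $O(M+W)$ on compact subsets of $[0,1)\times B_1$. From (5.1) and interior estimates for $w$, we also have
$$\Big|\int b\phi\Big|\le C(M+W)\|\phi\|_{C^2}\quad(\phi\in C_c^2(B_1)),\qquad\sup_{1/4\le t\le1}\|\eta(t)\|_{C^2(B_{3/4})}\le CW .\tag{5.4}$$

Fix $|z|\le1$ and let $\zeta=\chi(t)\xi(x)\xi(x+z)$. Here $\xi\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$, and $\chi$ equals $1$ for $t\le1/4$ and $0$ for $t\ge1/2$. Both are nonnegative.

Apply (4.4) to each pair among the solution, its translate by $z$, and the flat solution. By (5.4), the first term on the right is $O((M+W)W)$. Up to translation, the second is a sum of terms $\iint\mathcal L^*q\cdot v$, where $v$ is a translate of $w1_{Q_1}$ that is caloric near $\operatorname{supp}\zeta$ for $t>0$. We claim that, for every $\delta>0$,
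$$\Big|\iint\mathcal L^*q\cdot v\Big|\le\delta M^2+C_\delta(M+W)W .\tag{5.5}$$

Use (5.3), and fix a small $\sigma>0$. The term $q^\flat$ contributes at most $C(M+W)W$. The parts of $\Gamma g(t)$ and $\Gamma g(0)$ involving $K_\tau$ with $\tau>\sigma$ contribute at most $C_\sigma\|g\|_1\|v\|_1\le C_\sigma MW$.

The rest of $\Gamma g(t)$ contributes at most $C\sqrt\sigma M^2$. This follows from (5.2), Minkowski's inequality, and $\int_0^\sigma\|K_\tau\|_{W^{1,1}}d\tau\le C\sqrt\sigma$.

The rest of $\Gamma g(0)$ contributes, up to sign,
$$\int_0^\sigma\!\!\int g(s)\cdot(K_s*V)\,dx\,ds,\qquad V=\int_0^1\mathcal Lv\,dt .$$
(To justify the exchange of integrals, truncate $g$ near $s=0$ and use that $g\mapsto\Gamma g(0)$ is continuous from $L^2$ to $H^1$.) Note that $\|\int_If\,dt\|_\circ\le|I|^{1/2}\|f\|_*$ for any interval $I$. We split the integral defining $V$.

* On $t<s$, move the derivative onto $K_s$. This part of $K_s*V$ has $\circ$-norm at most $Cs^{-1/2}s^{1/2}M=CM$.
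* On a dyadic interval $\tau<t<2\tau$ with $\tau\ge s$, bound $|\nabla v|$ by $C\tau^{-1/2}$ times an average of translates of $|v|$. This part also has $\circ$-norm at most $CM$.

Hence $\|K_s*V\|_\circ\le CM\log(2/s)$. The contribution is therefore at most $CM^2(\int_0^\sigma\log^2(2/s)\,ds)^{1/2}$. Choosing $\sigma$ small proves (5.5).

To conclude, use
$$a(x+z)|w(t,x)|^2\le2a(x+z)\big(|w(t,x+z)|^2+|\delta_zu(t,x)|^2\big).$$
Both terms on the right are controlled by the left sides of (4.4). So are $|w|^2$ and $|\psi_0|$, since $\theta\ge\frac12$ and $|b|\ge\frac12$ wherever $\psi_0\ne0$. Take the supremum over $z$, choose $\delta$ small, and apply Young's inequality. ∎

**Proposition 9.** *There is $\varepsilon_0>0$ with the following property. If $\Lambda\ge4$, $\bar a(1)\le3$, and $M+W\le\varepsilon_0$ for a flat solution with $\theta=|e|=1$, then $\liminf_{r\to0}\bar a(r)\le3$.*

*Proof.* It suffices to find $\sigma\in(0,1)$ and $C_1$ such that the following holds for all small $\varepsilon>0$.

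> If $\theta,|e|\in[\frac23,\frac32]$, $\bar a(1)\le3$ and $M+W\le\varepsilon$, then $\bar a(\sigma)\le3$. Moreover $M(\sigma)+W(\sigma)\le\varepsilon/2$ relative to some parameters within $C_1\varepsilon$ of $(\theta,e)$.

Indeed, this statement can be iterated indefinitely if $2C_1\varepsilon_0\le\frac13$.

We argue by compactness. Take any sequence of such solutions with $\varepsilon_k\to0$. We show that the conclusion holds along a subsequence, with $\sigma$ and $C_1$ depending only on $n$.

*The linearized system.* Pass to a subsequence with $(\theta_k,e_k)\to(\theta,e)$. By (5.4), $a_k\to\theta$ locally weakly as measures in $B_1$. In particular $\bar a_k(r)\to\theta$ for each $r<1$.

The functions $w_k/\varepsilon_k$ are caloric and bounded in $L^2(Q_1)$. So we may assume that they converge to some $\hat w$, in $L^1(Q_1)$ and smoothly on compact subsets of $(0,1]\times B_1$.

By (5.2) and (5.3), we may also assume that $q_k/\varepsilon_k\to\hat q$ in $L^1(Q_{1/2})$. Splitting the integrals in (5.3) at $s=\sqrt t$ gives $\|q_k(t)\|_{L^1(B_{1/2})}\le Ct^{1/4}\varepsilon_k$. Hence
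$$(\partial_t+\Delta)\hat q=\hat be+\theta\hat w,\qquad\hat q(0)=0,$$
for some scalar distribution $\hat b$ independent of $t$.

By Lemma 8, $\|\eta_k(0)\|_{L^1(B_{1/2})}=O(\varepsilon_k^2)$. So on $B_{1/2}$,
$$\eta_k(t)/\varepsilon_k\to\hat\eta(t)=2\int_0^te\cdot\hat w\,ds,\qquad\|\hat\eta(1)\|_{W^{4,\infty}}\le C .$$

*Regularity of the limit.* Put $w^\parallel=e\cdot\hat w$. Its initial trace is $w^\parallel(1)-\frac12\Delta\hat\eta(1)$, which is bounded in $W^{2,\infty}(B_{1/2})$. So $w^\parallel$, $\nabla w^\parallel$, $\nabla^2w^\parallel$ and $w_t^\parallel$ are bounded on $(0,1]\times B_{1/3}$. Next,
$$(\partial_t+\Delta)(e\cdot\hat q_t)=\theta w_t^\parallel .$$
Thus $e\cdot\hat q_t$ is bounded and Lipschitz for the parabolic distance in $Q_{1/4}$.

The component of $\hat q$ orthogonal to $e$ solves $(\partial_t^2-\Delta^2)\hat q^\perp=0$ and vanishes at $t=0$. Its odd extension in $t$ solves the same equation. This operator is the product of the two heat operators, so it is hypoelliptic. Hence $\hat q^\perp$ and $\hat w^\perp$ are smooth up to $t=0$, with uniform bounds.

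Therefore there are $w_0\in H$ and $b_0\in\mathbb R$, with $|w_0|+|b_0|\le C_1$, such that
$$|\hat w-w_0|\le Cr,\qquad|\hat q-t(b_0e+\theta w_0)|\le Cr^3\qquad\text{in }Q_r,\quad r\le\tfrac14 .$$
We also have, for $0\le j\le4$,
$$\limsup_k\ r^{j-2}\big\|\nabla^j\big(\eta_k(r^2)/\varepsilon_k-2r^2e\cdot w_0\big)\big\|_{L^\infty(B_r)}\le Cr .$$
For $j\le2$, use the formula for $\hat\eta$; the convergence holds in $C^3$ because the sequence is bounded in $C^4$. For $j=3,4$, integrate (5.1) from $r^2$ to $1$, and use $|\nabla^jw^\parallel|\le Ct^{(2-j)/2}$.

*Decay.* Let $M_k',W_k'$ refer to the parameters $(\theta_k+\varepsilon_kb_0,\ e_k+\varepsilon_kw_0)$. We have shown that $\limsup_kW_k'(r)/\varepsilon_k\le Cr$ for $r\le\frac14$.

Put $m(r)=\limsup_kM_k'(r)/\varepsilon_k$. Then $m(\frac14)\le C$, and Lemma 8 gives $m(r/2)\le\frac14m(r)+Cr$. So $m(r)\le Cr$ for dyadic $r$. A sufficiently small dyadic $\sigma$ completes the proof. ∎

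## 6. Blow-up at low density

Suppose Theorem 6 is false. After translating and rescaling, we have a solution in $Q_2$ with $a=1_\omega$ and $D\ge c_0$. The set $\omega$ meets every ball in positive measure, and has density zero at the origin.

For $x\in B_{1/2}$ and $0<r\le1$, put $m(x,r)=|\omega\cap B_r(x)|$, $\theta(x,r)=m/r^n$, and
$$U(x,r)^2=\frac1{r^{n+2}}\iint_{Q_r(x)}\Big(|u|^2+\frac{a|u|^2}\theta+\frac{|\psi|}{r^2}\Big)+\Big(\frac1{\theta r^{n+4}}\iint_{Q_r(x)}|p|\Big)^2 .$$
Testing $(\partial_t-\Delta)\psi=D$ against a bump function gives
$$U(x,r)^2\ge c\inf_{Q_r(x)}D\ge cc_0 .\tag{6.1}$$
Both $m$ and $G=r^{n+8}m^2U^2$ are bounded, and are nondecreasing under inclusion of balls. Set $N=4(4n+8)$ and
$$\Phi(x,r)=r^{-N}mG=\theta^3U^2r^{-3N/4}.$$
Call $(x,r)$ *good* if $\Phi(x,R)\le2^N\Phi(x,r)$ for all $R\in[r,1]$. Call a sequence of good pairs $(x_k,r_k)$ *admissible* if $r_k\to0$ and $\theta(x_k,r_k)\to0$.

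Rescale an admissible sequence by (4.2), using $\theta(x_k,r_k)$ and $U(x_k,r_k)$. We obtain solutions $(a_k,u_k,p_k,\psi_k)$ with caps $\Lambda_k\to\infty$, such that
$$\int_{B_1}a_k=1,\qquad\iint_{Q_1}\big((1+a_k)|u_k|^2+|\psi_k|\big)+\Big(\iint_{Q_1}|p_k|\Big)^2=1 .\tag{6.2}$$
Goodness bounds the growth of $mG$, and hence of each of its two factors. So
$$\int_{B_R}a_k+\iint_{Q_R}\big((1+a_k)|u_k|^2+|\psi_k|+|p_k|\big)\le CR^N\qquad(1\le R\le1/r_k).\tag{6.3}$$

All derivatives of $u_k$ are locally bounded in $t>0$. The same holds for $\psi_k$. Indeed,
$$\nabla^j\psi_k(t)=\nabla^j\psi_k\Big(\frac1{4r_k^2}\Big)-\int_t^{1/(4r_k^2)}\nabla^j|u_k|^2ds .$$
The first term is bounded for $j\ge2$, by (6.1). On bounded sets of $x$, the integrand is $O(s^{(N-j)/2})$ for $s\ge1$. This bounds the spatial derivatives of order $j>N+2$. The others follow from (6.3) and $\partial_t\psi_k=|u_k|^2$.

In particular, **(4.5) holds on every bounded cylinder, uniformly for large $k$.**

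Extend $u_k$ and $p_k$ by zero to $t<0$. Then $(\partial_t+\Delta)p_k=a_ku_k$ holds across $t=0$, and the right side is bounded in $L^1_{\rm loc}$. Along a subsequence:

* $a_k$ converges weakly to a measure $\alpha\ne0$;
* $u_k\to u_\infty$ and $\psi_k\to\psi_\infty$ smoothly on compact subsets of $t>0$;
* $p_k\to p_\infty$ in $L^1_{\rm loc}(\mathbb R^{1+n})$.

The limits inherit polynomial growth from (6.3). Since $\int_0^h\!\int_{B_R}a_k|u_k|\le C_R\sqrt h$, we have
$$(\partial_t+\Delta)p_\infty=u_\infty\alpha\quad\text{in }\mathbb R^{1+n}.\tag{6.4}$$

**Proposition 10.** *Every such limit satisfies $\iint|\nabla u_\infty|^2\,d\alpha\,dt>0$.*

*Proof.* **Step 1: the sign conditions.** By (4.1),
$$\Lambda_k\int_{B_R}\psi_{k,0}^-=-\int_{B_R}a_k\psi_{k,0}=\int_0^1\!\!\int_{B_R}a_k|u_k|^2-\int_{B_R}a_k\psi_k(1)\le C_R .$$
So $\psi_{k,0}^-\to0$ in $L^1_{\rm loc}$. Hence $\psi_\infty\ge0$. It is a supersolution of the heat equation, since $D_k\ge0$.

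Also $\int_{B_R}a_k\psi_k(h)^+\le\int_0^h\!\int_{B_R}a_k|u_k|^2$. By (4.5), it follows that
$$\psi_\infty(0+,x)=0\quad\text{for }\alpha\text{-a.e. }x.\tag{6.5}$$

**Step 2: $u_\infty\alpha\ne0$.** Otherwise (6.5) shows that $\psi_\infty$ vanishes on some half-line $(0,\infty)\times\{x\}$. The strong minimum principle gives $\psi_\infty=0$, and so $u_\infty=0$. By (6.4) and polynomial growth, $p_\infty$ is a polynomial. It vanishes for $t<0$, so $p_\infty=0$.

Every term in the second identity of (6.2) now tends to zero. For $a_k|u_k|^2$, use (4.5). For $|u_k|^2$ and $\psi_k$, use
$$\int_0^1|u_k|^2dt\le\psi_k(1)+\psi_{k,0}^-,\qquad-\psi_{k,0}^-\le\psi_k(t)\le\psi_k(1)\quad(t\le1).$$
This is a contradiction.

**Step 3: $p_\infty(\cdot,x)=0$ for $x\notin\operatorname{supp}\alpha$.** By (6.4), $p_\infty$ is smooth near $\mathbb R\times\{x\}$, and so it vanishes to infinite order at $t=0$. For $t>0$ and all large $j$,
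$$\partial_t^jp_\infty(t,x)=(-1)^{j+1}\int_0^\infty\!\!\int\partial_s^jK_s(x-y)\,u_\infty(t+s,y)\,d\alpha(y)\,ds .\tag{6.6}$$
To obtain this, cut off $p_\infty$ at parabolic scale $R$, represent it by $\Gamma$, and differentiate. The cutoff errors are $O(R^{N-2j})$.

Interior estimates give $|u_\infty(s,y)|\le C(s+s^{-1}+|y|)^{N'}$ for some $N'$. Hence $u_\infty(t+s)=K_{t+s/2}*u_\infty(s/2)$. This formula extends $u_\infty(t+s,y)$ holomorphically to any half-disc $\{\operatorname{Re}t>0,\ |t|<\rho\}$. The extension satisfies a bound of the same form, uniformly in $t$.

Now $|x-y|$ is bounded below on $\operatorname{supp}\alpha$, and
$$|\partial_s^jK_s(\xi)|\le C^{j+1}j!\,s^{-j-n/2}\exp(-c|\xi|^2/s).$$
So there is $j_0$ such that, for $j\ge j_0$, the right side of (6.6) is holomorphic in the half-disc and bounded by $C^{j+1}j!^2$. Lemma 4 gives $\partial_t^{j_0}p_\infty(\cdot,x)=0$. Since all derivatives vanish at $t=0$, we get $p_\infty(\cdot,x)=0$.

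**Step 4: conclusion.** Suppose $\nabla u_\infty=0$ on $(0,\infty)\times\operatorname{supp}\alpha$. If $\operatorname{supp}\alpha$ were Lebesgue-null, Step 3 and (6.4) would contradict Step 2. So it has positive measure. By analyticity in $x$, $u_\infty$ equals a constant $e$ for $t>0$, and $e\ne0$ by Step 2.

Then $\partial_tp_\infty$ is backward caloric for $t>0$, so by polynomial growth it is a polynomial. By (6.4), $p_\infty$ has no jump at $t=0$. Thus $p_\infty$ is a polynomial for $t\ge0$, and $\alpha e=\partial_tp_\infty(0+,\cdot)$. So $\alpha$ has a nonzero polynomial density. By (6.5), $\psi_\infty=t|e|^2$.

Choose $x_*$ where this density has a value $\vartheta>0$. Choose density points $y_k\to x_*$ of the sets $\{a_k=\Lambda_k\}$. Rescale the $k$-th solution about $y_k$ by (4.2), with parameters $\sigma,\vartheta,|e|$, where $\sigma$ is small and fixed. Compare it with the flat solution with parameters $(1,e/|e|)$. The convergences above give
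$$\lim_k\bar a(1)=1+O(\sigma),\qquad\limsup_kW=O(\sigma).$$

Moreover $M\to0$. On $t\ge h$, this follows from the uniform convergence $u_k\to e$. On $t<h$, apply (4.3) with $\tilde a=1$, and with $\tilde a$ any translate of $a_k1_{B_\sigma(y_k)}$. By (4.5) and $\psi_k(h)\to h|e|^2$, the resulting bounds tend to zero as $k\to\infty$ and then $h\to0$, uniformly in the translation.

For small $\sigma$ and large $k$, Proposition 9 therefore applies. It says that the means of $a_k$ over small balls about $y_k$ have lower limit at most $3\vartheta$. But these means tend to $\Lambda_k>3\vartheta$. This is a contradiction. ∎

## 7. Proof of Theorem 6

We construct an admissible sequence that violates Proposition 10.

### 7.1. A first admissible sequence

For large $k$, choose $s_k\le1/k$ such that $\theta(0,r)\le2^{-n}/k$ for $r\le2s_k$. Let $x$ be a density point of $\omega$ with $|x|<s_k$. Such points exist arbitrarily close to $0$.

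We have $\theta(x,r)\le1/k$ for $|x|\le r\le s_k$, while $\theta(x,0+)=|B_1|$. So there is $\rho\le|x|$ with $\theta(x,\rho)=1/k$ and $\theta(x,\cdot)\le1/k$ on $[\rho,s_k]$. By (6.1) and the boundedness of $mG$,
$$\Phi(x,\rho)\ge ck^{-3}|x|^{-3N/4},\qquad\Phi(x,r)\le Cs_k^{-N}\quad(r\ge s_k).$$
Take $x=x_k$ so close to $0$ that the maximum of $\Phi(x_k,\cdot)$ over $[\rho,1]$ is at least $1$, and is attained at some $r_k\le s_k$. Then $(x_k,r_k)$ is admissible. Pass to a convergent subsequence as in §6.

By Proposition 10, $\nabla u_\infty$ is nonzero at some point of $(0,\infty)\times\operatorname{supp}\alpha$. Recall that $D_k>0$ and $\partial_tD_k=-2|\nabla u_k|^2$. Hence there are a ball $B$ and constants $t_1,c_1>0$ such that, for large $k$,
$$\int_Ba_k\ge c_1,\qquad D_k\ge c_1\quad\text{on }(0,t_1]\times2B .\tag{7.1}$$
By (4.5), $\int_{2B}a_kD_k(h)\le C_\varepsilon h^{-\varepsilon}$ for every $\varepsilon>0$. Put
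$$g_k=-\partial_t\log D_k=\frac{2|\nabla u_k|^2}{D_k} .$$
Jensen's inequality gives, uniformly in $k$,
$$\int_h^{t_1}\!\!\int_{2B}a_kg_k\le\int_{2B}a_k\log\frac{D_k(h)}{c_1}=o\Big(\log\frac1h\Big)\qquad(h\to0).\tag{7.2}$$

### 7.2. A point with little oscillation

Write $\nu=a_k\,dx$. Fix an integer $\ell\ge2$, and let $I$ be a much larger integer. For $I/2\le j\le I$ and $y\in B$, put
$$\gamma_j(y)=\frac1{\nu(B_{\ell2^{-j}}(y))}\int_{4^{-j}/\ell}^{\ell4^{-j}}\int_{B_{\ell2^{-j}}(y)}g_k\,d\nu\,dt .$$
Covering $B_s(x)$ by a bounded number of balls of radius $s/2$ shows that
$$\int_{B_s(x)}\frac{d\nu(y)}{\nu(B_s(y))}\le C_n .$$
The overlap of the time intervals is bounded in terms of $\ell$. So Fubini's theorem and (7.2) give $\int_B\sum_j\gamma_j\,d\nu=o(I)$ as $I\to\infty$, uniformly in $k$.

Next cover $B$ by $C2^{nI}$ balls of radius $2^{-I-1}$. This shows that the points $y\in B$ with $\nu(B_{2^{-I}}(y))<c2^{-nI}$ have $\nu$-measure at most $Cc$. Fix $c$ with $Cc\le c_1/2$. By (7.1), there is then $y\in B$ with
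$$\nu(B_{2^{-I}}(y))\ge c2^{-nI},\qquad\sum_{I/2\le j\le I}\gamma_j(y)=o(I).\tag{7.3}$$

### 7.3. Many scales at that point are good

Let $x=x_k+r_ky$ and $\varphi_j=\Phi(x,2^{-j}r_k)/\Phi(x_k,r_k)$. We have three estimates, with constants independent of $k$ and $I$.

1. $\Phi(x,R)\le C_2\Phi(x_k,r_k)$ for $r_k\le R\le1$. Indeed, $B_R(x)\subset B_{CR}(x_k)$. If $CR\le1$, use the goodness of $(x_k,r_k)$. Otherwise $\Phi(x,R)$ is bounded, while $\Phi(x_k,r_k)\ge1$.
2. $\varphi_{j+1}\le2^N\varphi_j$, by the monotonicity of $mG$.
3. $\varphi_I\ge c\,2^{3NI/4}$, by (6.1), (7.1) and (7.3).

Call $j\ge1$ a *record* if $\varphi_j\ge\max(C_2,\varphi_0,\dots,\varphi_{j-1})$. This running maximum increases only at records, and by a factor of at most $2^N$ each time. So there are at least $3I/4-C$ records up to $I$. For large $I$, at least $I/5$ of them lie in $[I/2,I]$.

If $j$ is a record, then $(x,2^{-j}r_k)$ is good. This follows from the first estimate and the monotonicity of $mG$ between consecutive dyadic radii.

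By (7.3), we can fix $I=I(\ell)$, independently of $k$, so that some record $j\in[I/2,I]$ has $\gamma_j(y)\le\ell^{-N-1}$. Then choose $k$ so large that $r_k\le1/\ell$ and
$$\theta(x,2^{-j}r_k)\le C2^{nI}\theta(x_k,r_k)\le1/\ell .$$

The pairs $(x,2^{-j}r_k)$, indexed by $\ell$, form a new admissible sequence. Denote its rescaled solutions by tildes. The quantity $\gamma_j$ is invariant under (4.2), so (6.3) gives
$$\int_{1/\ell}^{\ell}\int_{B_\ell}\tilde a_\ell\,\frac{2|\nabla\tilde u_\ell|^2}{\tilde D_\ell}\le\ell^{-N-1}\int_{B_\ell}\tilde a_\ell\le\frac C\ell .$$
The functions $\tilde D_\ell$ are uniformly bounded on compact subsets of $t>0$. Hence every limit of this sequence has $\iint|\nabla u_\infty|^2\,d\alpha\,dt=0$, contradicting Proposition 10.

This proves Theorem 6, and with it Theorems 1 and 2. ∎

## References

[1] T. Coulhon, A. Sikora, Gaussian heat kernel upper bounds via the Phragmén–Lindelöf theorem, *Proc. London Math. Soc.* 96 (2008), 507–544.

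[2] K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953), 42–47.

[3] A. Fursikov, O. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[4] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983. (Background for the methods of §§4–5.)

[5] B.-Z. Guo, Y. Xu, D.-H. Yang, Optimal actuator location of the minimum norm controls for heat equation with general controlled domain, arXiv:1501.05448.

[6] G. Lebeau, L. Robbiano, Contrôle exact de l'équation de la chaleur, *Comm. Partial Differential Equations* 20 (1995), 335–356.

[7] I. Mazari-Fouquer, Y. Privat, E. Trélat, Large-time optimal observation domain for linear parabolic systems, *Ann. Inst. H. Poincaré C* 43 (2026), 345–370; arXiv:2402.03980.

[8] S. Micu, E. Zuazua, On the regularity of null-controls of the linear 1-d heat equation, *C. R. Math.* 349 (2011), 673–677.

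[9] A. Münch, F. Periago, Optimal distribution of the internal null control for the one-dimensional heat equation, *J. Differential Equations* 250 (2011), 95–111.

[10] Y. Privat, E. Trélat, E. Zuazua, Optimal shape and location of sensors for parabolic equations with random initial data, *Arch. Ration. Mech. Anal.* 216 (2015), 921–981.

[11] Y. Privat, E. Trélat, E. Zuazua, Actuator design for parabolic distributed parameter systems with the moment method, arXiv:1701.02191.

[12] E. Trélat, E. Zuazua, Optimal actuator design across ranks and control horizons, arXiv:2609.37081.
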